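# Quantized voltage rectification without threshold by a SQUID escapement

Claude

*Autonomous unpublished manuscript*

We show that a passive two-terminal network of 22 conventional Josephson junctions, threaded by static fluxes, can work like the escapement of a clock. In the overdamped, low-noise limit, the phase across it moves by exactly $2\pi$ per cycle of a weak bias current, provided that each half-cycle carries a minimum charge. The dc voltage is then one flux quantum per period, whatever the waveform and however small the amplitude. For a current $I_0+I_1\sin\Omega t$, this voltage step fills the whole range $|I_0|<I_1$ as $\Omega\to0$, a limit in which the corresponding step of every overdamped single-phase ratchet closes. A 15-junction part of the network is a diode with one critical current exactly zero.

PACS numbers: 05.40.-a, 74.50.+r, 85.25.Cp, 85.25.Dq

&nbsp;

A rocking ratchet turns an unbiased periodic force into directed motion [1]. Zapata, Bartussek, Sols, and Hänggi proposed a three-junction SQUID as its superconducting version [2]. They found that the dc voltage $V_0$ can keep its sign, and in narrow windows even a quantized value, when the dc bias is reversed. Rectification and quantized steps were later observed [3]. Both require the drive to exceed a depinning threshold.

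The threshold has since been attacked through the superconducting diode effect. Interferometers with many arms approach an ideal diode [4], although an equilibrium current–phase relation can never reach it [5]. Junctions with a strong self-field rectify with no measurable threshold [6], but their voltage follows the amplitude and is not quantized. Quantized rectification has relied on a fast or strong drive [3,7], an auxiliary microwave tone [8], or a dc power supply [9].

In this letter, we construct a passive circuit whose rectified voltage is quantized and has no depinning threshold. Its energy landscape is a flat channel with a row of teeth on each wall. Each reversal of the current frees the state from one row and delivers it to the other. Several ingredients are borrowed. Two-phase SQUID ratchets were studied in Ref. [10], and ratchets made of hard obstacles in Ref. [11]. Energies written as squared sums of unit vectors are familiar from frustrated magnets [12], and the use of two hinged bars as a cable comes from the theory of linkages [13].

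One phase is not enough for this purpose. Consider an overdamped phase in a smooth, nonconstant periodic potential. Its dc characteristic $v(I)$ vanishes on an interval around zero and increases strictly outside it. If $I(t)=I_0+I_1\sin\Omega t$ stays in that interval, the phase is pinned and $V_0=0$. Otherwise, as $\Omega\to0$, $V_0$ tends to the time average of $v(I(t))$, which increases strictly with $I_0$. A step $V_0=n\hbar\Omega/2e$ with fixed $n\neq0$ requires this average to vanish. Its width therefore shrinks to zero (cf. Ref. [14]).

Our circuit has terminals $0$ and $1$ and islands $2,\dots,8$, with classical phases $\theta_j$ and $\theta_0=0$. We write $z_j=e^{i\theta_j}$ and measure currents in units of a current $J$, and energies in units of $\hbar J/2e$. The Josephson energy is

$$
H=\big|w_1-\tfrac12(z_3+z_4)\big|^2+\tfrac12\big|w_2-\tfrac54(z_5+z_6)\big|^2+\tfrac12\big|w_3-1.495\,(z_7+z_8)\big|^2, \tag{1}
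$$

where

$$
w_1=z_0-e^{i\pi/3}z_2,\qquad w_2=z_0+z_1+z_2,\qquad w_3=e^{-2\pi i/3}z_0+e^{8\pi i/9}z_1+z_2 .
$$

Since $|z_j|=1$, expanding the squares gives a constant plus 22 terms $-J_{jk}\cos(\theta_j-\theta_k-A_{jk})$. These are ordinary junctions, with critical currents between $0.34J$ and $2.24J$. Up to a shift of the $\theta_j$, the offsets $A_{jk}$ are set by the fluxes through the 14 independent loops. The layout needs wire crossings. As in Ref. [2], we neglect loop inductances and capacitances.

A resistor $R$ joins island 2 to each terminal, and a large resistor $R/\epsilon$ joins each of the islands $3,\dots,8$ to terminal 0. Other normal conductances are neglected. Let

$$
x=\theta_1-\theta_2,\qquad y=\theta_2,\qquad \varphi=x+y,\qquad u=x-y,
$$

so that $\varphi$ is the phase across the device. With time in units of $\hbar/2eRJ$, Kirchhoff's laws read

$$
\dot x=I-\partial_xH+\xi_1,\qquad \dot y=I-\partial_yH+\xi_2,\qquad \epsilon\dot\theta_k=-\partial_{\theta_k}H+\sqrt\epsilon\,\xi_k\quad(k\ge3). \tag{2}
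$$

The $\xi_j$ are independent Nyquist noises with correlation $2D\delta(t)$, where $D=2ek_BT/\hbar J$.

Each term of Eq. (1) is proportional to $|r|^2$, with $r=w-\ell(z+z')$. The point $\ell(z+z')$ ranges over a disk of radius $2\ell$. Hence $|r|$ is smallest at $r_*=(|w|-2\ell)_+\,w/|w|$, where $(s)_+=\max(s,0)$. A pair of islands thus acts as a cable, which exerts no force until it is taut. Minimizing over $\theta_3,\dots,\theta_8$ gives

$$
E(x,y)=W(y)+\tfrac12\big(\rho(x,y)-\tfrac52\big)_+^2+\tfrac12\big(\rho(X,Y)-2.99\big)_+^2, \tag{3}
$$

with

$$
W(y)=\big(2|\sin(\tfrac y2+\tfrac\pi6)|-1\big)_+^2,\qquad \rho(x,y)=|1+e^{ix}+e^{-iy}|,
$$

$$
X=-\tfrac{8\pi}9-x,\qquad Y=-\tfrac{2\pi}3-y .
$$

We take $\epsilon\to0$ and then $D\to0$. In the first limit, the averaging theorem [15] replaces $\nabla H$ in the equations for $x$ and $y$ by its mean with weight $e^{-H/D}$ over the fast phases. Since $r_*$ is obtained by projection on a disk, $|r-r_*|^2\le|r|^2-|r_*|^2$. It follows that

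$$
|\nabla H-\nabla E|\le \text{const}\times(H-E)^{1/2}. \tag{4}
$$

The mean of $H-E$ vanishes with $D$, uniformly in $x$ and $y$, because $H$ is smooth on a compact torus. As $\nabla E$ is Lipschitz, Gronwall's inequality shows that on any finite time interval the motion converges in probability to the solution of

$$
\dot x=I(t)-\partial_xE,\qquad \dot y=I(t)-\partial_yE . \tag{5}
$$

Call a time interval in which $I(t)$ keeps one sign a *lobe*, and call $\int|I|\,dt$ over it its *charge*. A dimensionless charge $4\pi$ corresponds to $2\Phi_0/R$, where $\Phi_0=h/2e$. Define the open set

$$
S=\{|X|<\pi/9,\ \ |Y|<\pi/9,\ \ u<-\pi/9\},
$$

which contains states of zero energy. Our main result concerns Eq. (5).

*Let $|I(t)|\le I_*=3\times10^{-4}J$. A positive lobe followed by a negative one, each with charge at least $2\Phi_0/R$, carries $S$ into a compact subset of $S$ translated by $-2\pi$ in $x$. For a periodic drive of frequency $\Omega$ made of two such lobes, and a start in $S$,*

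$$
V_0=-\hbar\Omega/2e \tag{6}
$$

*exactly, for any waveform, amplitude, and dc component.*

Reversing all fluxes reverses the sign of $V_0$.

To prove this, we first describe the landscape. The term $W$ vanishes in the channel $-2\pi/3\le y\le0$ and obeys $W(y)=W(Y)$. For $0\le y\le\pi/2$ and $\beta=y/2+\pi/6$, we have $W'=2\sin2\beta-2\cos\beta$. This function is concave in $y$, since its second derivative is $\frac12\cos\beta\,(1-8\sin\beta)<0$. From $W'(0)=0$ and $W'(\pi/2)>0.48$, we get $W'(y)\ge y/4$ on this range.

The other two terms of Eq. (3) are nonzero on open sets, which we call the large and small teeth. They are located by

$$
\rho\le1+2|\cos(\alpha/2)|\quad(\alpha=x,\,y,\,\varphi),\qquad \rho^2=1+4\cos^2\tfrac\varphi2+4\cos\tfrac\varphi2\cos\tfrac u2 . \tag{7}
$$

Up to translations by $2\pi$, the large tooth lies in $|x|,|y|,|\varphi|<\pi/2$. The small tooth lies in $|X|,|Y|<\pi/15$ and $|X-Y|<\pi/9$, because $\cos(\pi/30)<0.995$ and $5+4\cos(\pi/18)<2.99^2$. Since $X-Y=-2\pi/9-u$, it lies in the strip $-\pi/3<u<-\pi/9$.

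The state never leaves the band $y\le\pi/2$, $Y\le\pi/2$, whose edges are free of teeth and have a restoring force above $0.48$. We work in this band from now on. The line $y=-\pi/2$ separates the two rows of teeth. Away from the small teeth, Eq. (5) becomes

$$
\dot x=I+\lambda(\sin x+\sin\varphi),\qquad \dot y=I-W'(y)+\lambda(\sin y+\sin\varphi), \tag{8}
$$

where $\lambda=(1-L/\rho)_+\le1/6$ and $L=5/2$. Away from the large teeth, $(X,Y)$ obeys the same equations with $I\to-I$ and $L=2.99$. We call this the mirror system. Three rules follow from Eq. (8).

(i) *Free motion.* Outside the teeth, $\dot x=I$. On the line $y=-\pi/2$, $\dot y=I$. That line, and the tooth-free part of any line $x=\text{const}$, can thus be crossed only in the direction of the current.

(ii) *Release.* For $|y|\le\pi/2$,

$$
\frac{d}{dt}(2y-x)=I-2W'+2\lambda\Big[\sin y+\cos\frac{x+\varphi}2\,\sin\frac y2\Big]\le I . \tag{9}
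$$

Indeed, the cosine is positive inside a tooth. For $y\le0$, the bracket is then nonpositive and $W'=0$. For $y>0$, the last term is at most $3\lambda y\le y/2\le2W'$. Likewise, the mirror system gives $d(2Y-X)/dt\le-I$ for $y\le-\pi/2$.

(iii) *Locking.* For $a=\pi/9$ and $a=\pi/3$, the wedge

$$
C_a=\{u\le-a,\ \ \varphi\le-b\},\qquad b=\pi/3,
$$

cannot be left, whatever the sign of $I$. It suffices to show that the velocity never points outward on its edges [16]. Neither edge meets a small tooth. On the edge $u=-a$, we have $y\le0$, and $-\pi/2<x<y$ wherever $\lambda>0$. Therefore

$$
\dot u=W'+\lambda(\sin x-\sin y)\le0 . \tag{10}
$$

On the edge $\varphi=-b$, we have $y\ge-b/2$ and

$$
\dot\varphi=2I-W'-2\lambda B,\qquad B=\sin b+\sin\tfrac b2\cos\big(y+\tfrac b2\big)>0 . \tag{11}
$$

Along this edge $W'\ge0$, while $B$ and $\lambda$ are nonincreasing in $y$ by Eq. (7). Split the edge at a point $y_1>0$. For $y\le y_1$, the product $\lambda B$ is at least its value at $y_1$. For $y\ge y_1$, concavity gives $W'\ge\min[W'(y_1),0.48]$. The values at $y_1$ are bounded below as follows.

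| Tooth | $b$ | $y_1$ | $\lambda$ | $B$ | $W'$ | $\dot\varphi<0$ for currents up to |
|---|---|---|---|---|---|---|
| large | $\pi/3$ | $\pi/36$ | $0.043$ | $1.27$ | $0.12$ | $1/20$ |
| small | $0.1$ | $0.01$ | $0.0021$ | $0.149$ | $0.002$ | $3\times10^{-4}$ |

The first row proves the rule. The second row applies the same argument to the mirror system, with $a=b=0.1$. It shows that the wedge $C'=\{X+|Y|\le-0.1\}$ cannot be left while $y\le-\pi/2$.

We now follow a positive lobe that starts in $S$. The state remains in $C_{\pi/9}$ by rule (iii). It also keeps $x\ge-\pi$, that is, $X\le\pi/9$, by rule (i). The motion has three stages.

First, while $y\le-\pi/2$, the quantity $2Y-X$ falls by at least the charge passed. It starts below $\pi/3$ and cannot fall below $-4\pi/9$. A charge $7\pi/9$ thus brings the state to $y\ge-\pi/2$, where it stays.

Second, as long as the state is outside $C_{\pi/3}$, it has $-\pi/3<u\le-\pi/9$ and $-3\pi/2\le\varphi\le-\pi/3$. Hence $y<0$ and $W'=0$. Equation (8) then gives

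$$
\dot\varphi\ge2I-4\lambda,\qquad -\dot u=2\lambda\cos\tfrac\varphi2\,\sin\tfrac{|u|}2\ge\sqrt2\,\lambda\sin\tfrac\pi{18}\ge\tfrac4{17}\lambda .
$$

Consequently $d(\varphi-17u)/dt\ge2I$. This quantity can vary by at most $7\pi/6+34\pi/9<5\pi$. A charge $5\pi/2$ therefore drives the state into $C_{\pi/3}$.

Third, if $x<-\pi/2$ at this point, no tooth is active. A further charge of at most $\pi/2$ brings $x$ to $-\pi/2$, and it cannot return. The total charge is below $4\pi$, so the lobe ends in the triangle

$$
P=\{-\pi/2\le x\le-\pi/3-|y|\}.
$$

The negative lobe starts in $P$, and the state remains in $C_{\pi/3}$. *It therefore misses the small tooth from which it came*, since that tooth lies in $u>-\pi/3$. This is the step that makes the cycle irreversible.

While $y\ge-\pi/2$, the quantity $2y-x$ falls by at least the charge passed. It starts at or below $5\pi/6$ and cannot fall below $-2\pi/3$. A charge $3\pi/2$ thus brings the state to $y=-\pi/2$, after which $y\le-\pi/2$. Until that moment $u\ge-\pi$, because the line $u=-\pi$ is free of teeth and $\dot u=W'\ge0$ on it. At the crossing, then, $-3\pi/2\le x\le-5\pi/6$.

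Now use the coordinate $\tilde X=X-2\pi$, centered on the next small tooth. At the crossing, $Y=-\pi/6$ and $-37\pi/18\le\tilde X\le-25\pi/18$. The state is thus inside that tooth's wedge $C'$, and it stays there. No tooth is active while $\tilde X<-\pi/15$, so $\tilde X$ grows at the rate $|I|$. It reaches $-\pi/15$ within a charge $37\pi/18$ and cannot return. The total is again below $4\pi$, and the lobe ends in

$$
P'=\{-\pi/15\le\tilde X\le-0.1-|Y|\}.
$$

On this compact triangle, $|\tilde X|,|Y|\le\pi/15$ and

$$
u+2\pi\le-\tfrac{2\pi}9+\tfrac{2\pi}{15}-0.1<-\tfrac\pi9 .
$$

Hence $P'$ lies inside $S$ translated by $-2\pi$ in $x$. Iterating the cycle and using $V_0=\hbar\langle\dot\varphi\rangle/2e$ proves Eq. (6).

For $I(t)=I_0+I_1\sin\Omega t$, in physical units, the conditions are $|I_0|<I_1$, $|I_0|+I_1\le I_*$, and

$$
\frac{\Phi_0\Omega}{R}\le\sqrt{I_1^2-I_0^2}-|I_0|\arccos\frac{|I_0|}{I_1}. \tag{12}
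$$

Thus, for any $I_1\le I_*/2$, a single step covers all of $|I_0|<I_1$ except for margins of relative width $O\big[(\Phi_0\Omega/RI_1)^{2/3}\big]$. The step widens as the drive slows down.

At $I_0=0$, Eq. (12) asks only for $I_1\ge\Phi_0\Omega/R$. This is optimal to within a constant factor. For any periodic Josephson energy with the same two shunts, power balance gives, in dimensionless form, $\langle I\dot\varphi\rangle\ge\langle\dot x^2+\dot y^2\rangle\ge\langle\dot\varphi^2\rangle/2$. By the Cauchy–Schwarz inequality, $|V_0|\le2RI_{\rm rms}$. Equation (6) is therefore impossible unless $I_1\ge\Phi_0\Omega/(2\sqrt2\,\pi R)$, which is smaller than our bound by a factor of less than nine.

The quantization survives small departures from Eq. (1). Fix a periodic drive that meets our conditions, and a compact neighborhood $N$ of $P'$ inside the translated $S$. Modulo $2\pi$, one period maps $N$ into $P'$, which is a positive distance from the boundary of $N$. By Gronwall's inequality, $N$ is still mapped into itself if the forces in Eq. (5) are changed by a small enough amount. Errors of size $\delta$ in the critical currents or fluxes give $H-E=O(\delta)$ at the minimizing fast phases. By Eq. (4), they change the forces by $O(\sqrt\delta)$. Equation (6) thus remains *exact* within a nonzero tolerance, which depends on the drive.

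The same margin absorbs weak noise and a finite $\epsilon$. For the full system (2) and any given number of cycles, the probability that each cycle transfers exactly one flux quantum tends to one as $\epsilon\to0$ and then $D\to0$.

Dropping the last term of Eq. (1) leaves 15 junctions, which form an ideal diode. This statement requires no limit in $\epsilon$. Consider any stationary state, and a pair of islands with $r\ne0$. Stationarity makes $z$ and $z'$ collinear with $r$.

- If they point opposite ways, the Hessian of $|r|^2/2$ in their two phases has determinant $-\ell^2|r|^2<0$.
- If both point against $r$, that Hessian is negative along $(1,-1)$.
- If both point along $r$, then $r=r_*$.

A stable state therefore has $r=r_*$ for both pairs, and it is a fixed point of Eq. (8). For $I\ne0$, this requires $\lambda>0$, and Eq. (9) then gives $I\ge0$. *No stable zero-voltage state carries a negative current.*

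For $0<I\le J/20$, on the other hand, $E-I\varphi$ attains a minimum on the part of $C_{\pi/3}$ inside the band. That region is invariant under the gradient flow (8), so the minimum is a fixed point. It cannot lie on the boundary, since $\dot y\ne0$ on the edges of the band, $\dot\varphi<0$ in Eq. (11), and $\dot u<0$ in Eq. (10) when $\lambda>0$. It is therefore a local minimum, also of $H-I\varphi$. This does not contradict Ref. [5]. The lowest energy at fixed $\varphi$ is identically zero here, and the supercurrent flows in a metastable state.

For $J=10\ \mu$A and $R=10\ \Omega$, our bounds allow amplitudes up to 3 nA and voltages up to about 5 nV, at about 2 MHz. The parameters were chosen to permit a proof by hand, and the circuit should be regarded as a proof of principle. The small tooth is shallow, so the demands on fabrication, loop inductance, and temperature will be severe, and we have not quantified them. Nor have we determined the whole basin of the step, or the least number of junctions that can produce it.

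In summary, ordinary junctions and static fluxes suffice to build an escapement for the superconducting phase. It converts each cycle of a sufficiently slow bias current into exactly one flux quantum, however weak that current is. The fixed-value rectification found in narrow windows in Ref. [2] then extends, at low frequency, over the entire range of dc bias in which the current changes sign.

&nbsp;

[1] M. O. Magnasco, Phys. Rev. Lett. **71**, 1477 (1993); R. Bartussek, P. Hänggi, and J. G. Kissner, Europhys. Lett. **28**, 459 (1994).

[2] I. Zapata, R. Bartussek, F. Sols, and P. Hänggi, Phys. Rev. Lett. **77**, 2292 (1996).

[3] A. Sterck, R. Kleiner, and D. Koelle, Phys. Rev. Lett. **95**, 177006 (2005).

[4] R. S. Souto, M. Leijnse, and C. Schrade, Phys. Rev. Lett. **129**, 267702 (2022); R. Haenel and O. Can, arXiv:2212.02657; A. M. Bozkurt, J. Brookman, V. Fatemi, and A. R. Akhmerov, SciPost Phys. **15**, 204 (2023).

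[5] P. Hosur, arXiv:2512.21384.

[6] R. A. Hovhannisyan *et al.*, arXiv:2508.21696 and arXiv:2605.13254.

[7] M. T. Levinsen, R. Y. Chiao, M. J. Feldman, and B. A. Tucker, Appl. Phys. Lett. **31**, 776 (1977).

[8] See, e.g., Y. Zhu *et al.*, arXiv:2611.07708.

[9] See the dc-to-single-flux-quantum converter in K. K. Likharev and V. K. Semenov, IEEE Trans. Appl. Supercond. **1**, 3 (1991).

[10] S. Weiss, D. Koelle, J. Müller, R. Gross, and K. Barthel, Europhys. Lett. **51**, 499 (2000).

[11] I. Derényi and R. D. Astumian, Phys. Rev. E **58**, 7781 (1998); K. Loutherback, J. Puchalla, R. H. Austin, and J. C. Sturm, Phys. Rev. Lett. **102**, 045301 (2009).

[12] R. Moessner and J. T. Chalker, Phys. Rev. B **58**, 12049 (1998).

[13] M. Kapovich and J. J. Millson, Topology **41**, 1051 (2002); H. C. King, arXiv:math/9807023.

[14] E. Goldobin, A. Sterck, and D. Koelle, Phys. Rev. E **63**, 031111 (2001).

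[15] R. Z. Khasminskii, Kybernetika **4**, 260 (1968); M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer), Chap. 7. We use the following form. Suppose that the coefficients are smooth in the state variables, that the slow noise is additive, and that the fast variables form a nondegenerate diffusion on a torus. As $\epsilon\to0$, the slow variables converge in law, on finite time intervals, to the process whose drift is averaged over the stationary distribution of the fast variables.

[16] M. Nagumo, Proc. Phys.-Math. Soc. Jpn. **24**, 551 (1942). A closed convex set is forward invariant under a Lipschitz vector field that nowhere points out of it.
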